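# Which parabolically geometrically finite groups have hierarchically hyperbolic extensions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the surface group extension of a parabolically geometrically finite subgroup of a mapping class group is hierarchically hyperbolic. The answer is a linear-algebra condition on the peripheral twist groups. This extends the theorems for Veech groups and for cyclic peripherals to peripherals of arbitrary rank. It also disproves a conjecture of Dowdall, Durham, Leininger and Sisto in every genus.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least 2. A subgroup $G\le \mathrm{Mod}(S)$ determines an extension
$$1\to\pi_1S\to\Gamma_G\to G\to1 .$$
The group $\Gamma_G$ is hyperbolic exactly when $G$ is convex cocompact [FM, Ha1].

Following [DDLS2], a finitely generated $G$ is *parabolically geometrically finite* (PGF) if:

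- it is hyperbolic relative to finitely many subgroups, each virtually an abelian group of multitwists; and
- its coned-off Cayley graph embeds equivariantly and quasi-isometrically in the curve graph $\mathcal C(S)$.

Finitely generated Veech groups are PGF [Ta].

**Previous results.** Dowdall, Durham, Leininger and Sisto proved that $\Gamma_G$ is a hierarchically hyperbolic group (HHG) when $G$ is a lattice Veech group [DDLS1, DDLS2]. They conjectured the same for all PGF groups [DDLS2, Conjecture 1.11]. Bongiovanni [Bon] proved it for all finitely generated Veech groups.

The strongest result so far is due to Dowdall, Durham, Leininger, Russell and Sisto [DDLRS]. They show that $\Gamma_G$ acts on a hyperbolic tree bundle for every PGF group, and that $\Gamma_G$ is an HHG when the peripherals are cyclic. They leave higher rank open [DDLRS, Question 1.5], even when $G$ is itself an abelian twist group.

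**The new result.** Let $H$ be an infinite peripheral subgroup. The supports of the elements of a finite-index abelian multitwist subgroup make up an $H$-invariant multicurve $A$. Identify the group generated by the twists about $A$ with $\mathbb Z^A$, and put
$$H^0=H\cap\mathbb Z^A,\qquad V=\operatorname{span}H^0\subset\mathbb R^A,\qquad n=\dim V .$$
The *dual graph* of $A$ has a vertex for each component of $S\setminus A$ and an edge for each curve of $A$. For $a\in A$, and for a connected subgraph $J$ (possibly a single vertex), set
$$V_a=\{t\in V:t_a=0\},\qquad V_J=\{t\in V: t_a=0\text{ for all edges }a\text{ of }J\}.$$

**Definition.** $H$ is *distributive* if, for each vertex $Y$ of the dual graph, $V$ has a basis such that every $V_J$ with $Y\in J$ is spanned by a subset of that basis.

**Theorem A.** *For a PGF group $G$, the following are equivalent.*

1. *$\Gamma_G$ is a hierarchically hyperbolic group.*
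2. *$\Gamma_G$ is a hierarchically hyperbolic space.*
3. *$\Gamma_G$ admits a coarse median of finite rank.*
4. *Every infinite peripheral subgroup of $G$ is distributive.*

**Corollary B.**

(a) *Let $G$ be PGF. Suppose that each infinite peripheral either is virtually generated by multitwists with pairwise disjoint supports, or has a path as its dual graph. Then $\Gamma_G$ is an HHG.*

(b) *In every genus there are non-elementary PGF groups $G\cong\mathbb Z^2*\mathbb Z^2$ for which $\Gamma_G$ is not quasi-isometric to any hierarchically hyperbolic space.*

Part (a) includes all virtually cyclic peripherals, hence the HHG theorems quoted above. It also includes the full twist groups $\mathbb Z^A$.

*Proof.* (a) In the first case, the generating multitwists form a suitable basis. In the second, the $V_J$ with $Y\in J$ are intersections of members of two flags, and any two flags have a common adapted basis.

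(b) Let $a,b,c$ be distinct curves bounding a pair of pants, and let $H=\langle T_aT_c,\,T_bT_c\rangle$. Then $V_a,V_b,V_c$ are three distinct lines in a plane, so $H$ is not distributive. If $f$ is a high power of a pseudo-Anosov, then $\langle H,fHf^{-1}\rangle$ is a free product and is PGF relative to its factors [Loa, Theorem 1.1]. ∎

In Theorem A, (1)⇒(2) is immediate and (2)⇒(3) is [BHS, Theorem 7.3]. We prove (3)⇒(4) in §3 and (4)⇒(1) in §§4–6.

The obstruction is in the spirit of the richly branching flats of Munro and Petyt [MP]. Our flats need not have top dimension, so we adapt Bowditch's cubulation argument [Bo4]. The construction uses combinatorial HHSs [BHMS] and the idea, from [HRSS], of obtaining quasi-lines from quasimorphisms.

## 2. Laminations at infinity

Write $\Gamma=\Gamma_G$, and discard the finite peripherals. If none remain, $G$ is convex cocompact and all four statements hold. So assume that some remain. Constants called *uniform* depend only on $G$ and on finitely many auxiliary choices.

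Choose a connected simplicial $G$-graph $X$, with finitely many orbits of edges, whose vertices are the conjugates of the peripheral subgroups. Write $H_x,A_x,V_x$ for the data at a vertex $x$. The graph $X$ is fine and hyperbolic, its edge stabilizers are finite, and $x\mapsto A_x$ is a quasi-isometric embedding into $\mathcal C(S)$.

The Bowditch boundary $\overline X=X^0\sqcup\partial X$ is compact and metrizable. Convergence to a point of $\partial X$ is Gromov convergence. We use two standard consequences of fineness [Bo1].

- **(B1)** If $\xi_i\to\xi$ and $\eta_i\to\eta$ in $\overline X$, and $c_i$ is a geodesic from $\xi_i$ to $\eta_i$, then $\xi\ne\eta$ if and only if some edge lies on infinitely many $c_i$.
- **(B2)** If $y,y'\neq x$ are equal or adjacent, the first edges of geodesics from $x$ to $y$ and to $y'$ form one of finitely many $G$-orbits of pairs.

Fix any hyperbolic metric on $S$, and identify laminations with their preimages in $\mathbb H^2$. To *cross* means to meet transversally, at an interior point in the case of a segment. The group $\Gamma$ acts on $\partial\mathbb H^2$, hence on complete geodesics. Let $T_x$ be the tree dual to the lifts of $A_x$. We identify its edges with those lifts.

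For a vertex $x$, let $\Lambda(x)$ be the finite set of supports of nonzero vectors of $V_x$. It contains $A_x$ and is closed under unions. For $\xi\in\partial X$, let $\Lambda(\xi)$ consist of the ending lamination of the corresponding point of $\partial\mathcal C(S)$ [Kl].

**Lemma 2.1.** *If $\xi\neq\eta$, $\lambda\in\Lambda(\xi)$ and $\mu\in\Lambda(\eta)$, then every complete geodesic crosses $\lambda$ or $\mu$. In particular, $\mathrm{Stab}_G(a)\le H_x$ for $a\in A_x$.*

*Proof.* Suppose $\lambda$ is an ending lamination. A geodesic not crossing $\lambda$ accumulates in $S$ on all of $\lambda$. Since $\lambda$ crosses $\mu$, so does the geodesic.

Now suppose $\xi$ and $\eta$ are vertices. The spaces $V_\xi,V_\eta$ are rational, so $\lambda$ and $\mu$ are the supports of multitwists $h\in H_\xi$ and $h'\in H_\eta$. The group $\langle h,h'\rangle$ is infinite and not parabolic. It therefore contains an element that is loxodromic on $X$, hence on $\mathcal C(S)$, and so it fixes no curve. Thus every curve crosses $\lambda$ or $\mu$. These multicurves then share no component and cut $S$ into discs, which proves the claim. ∎

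**Lemma 2.2.** *Let $\xi_i\to\xi$ and $\lambda_i\in\Lambda(\xi_i)$. After passing to a subsequence, there is $\lambda\in\Lambda(\xi)$ with the following property. If segments $c_i$ converge to a segment crossing $\lambda$, then $c_i$ crosses $\lambda_i$ for large $i$. If $\xi_i\neq\xi$ for all $i$, the number of crossings tends to infinity.*

*Proof.* As $\Lambda(\xi)$ is finite, we may assume $\xi_i\ne\xi$. If $\xi\in\partial X$, every Hausdorff limit of the $\lambda_i$ contains the ending lamination of $\xi$ [Ha2]. That lamination has no isolated leaves, so the lemma follows.

Let $\xi=x$ be a vertex and let $a\in A_x$. Consider a geodesic $x,y_1,y_2,\dots$ to some $\eta\neq x$, and let $\mu\in\Lambda(\eta)$. We claim that the annular distance $d_a(A_{y_1},\mu)$ is uniformly bounded.

By Lemma 2.1, $a$ crosses $\mu$ and every $A_{y_j}$. Consecutive $A_{y_j}$ have bounded intersection number, which controls any bounded initial part of the geodesic. The bounded geodesic image theorem [MM] controls the rest, because its image is a quasigeodesic far from $a$. If $\eta\in\partial X$, pass to a Hausdorff limit. This proves the claim.

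By (B1), after passing to a subsequence, geodesics from $x$ to $\xi_i$ have second vertices $h_iy$, with $y$ fixed and the $h_i\in H_x^0$ distinct. Assume $h_i/|h_i|\to t\in V_x$, and let $\lambda$ be the support of $t$. For $a\in\lambda$, the claim gives $d_a(A_y,\lambda_i)\to\infty$. So leaves of $\lambda_i$ cross each lift of $a$ at angles tending to zero. Translating them along that lift gives arbitrarily many distinct leaves converging to it. ∎

**Lemma 2.3.** *Let $\Omega\subset\overline X\times\overline X$ be compact and disjoint from the diagonal. There is $D$ with the following property. Let $(\xi,\eta)\in\Omega$, $\lambda\in\Lambda(\xi)$ and $\mu\in\Lambda(\eta)$. Let $C,C'\subset\mathbb H^2$ be closed convex sets such that no segment in $C$ crosses $\lambda$ and no segment in $C'$ crosses $\mu$. Then the nearest-point projection of $C'$ to $C$ has diameter at most $D$.*

*Proof.* Otherwise take a sequence of counterexamples with $(\xi_i,\eta_i)$ convergent. After translating by $\pi_1S$ and passing to a subsequence, $C_i$ and $C_i'$ contain segments converging to the same complete geodesic. By Lemma 2.2, this geodesic contradicts Lemma 2.1. ∎

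## 3. The obstruction: (3)⇒(4)

Fix a peripheral $H=H_x$ and drop the subscript $x$. Put $m=n+1$. If an edge $e$ of $T$ covers $a$, write $t_e=t_a$.

For a vertex $v$ of $T$, each $h\in H^0$ has a lift $h^v\in\Gamma$ that is the identity on the region $v$ away from the twisting annuli. This lift fixes every edge at $v$. Let $e=vw$, and let $\alpha$ generate the stabilizer of $e$ in $\pi_1S$. Then $h^w=\alpha^{\pm h_e}h^v$, and
$$Z_e=\{\alpha^kh^v:k\in\mathbb Z,\ h\in H^0\}\cong\mathbb Z^m .$$
Let $V^v\subset Z_e\otimes\mathbb R$ be the copy of $V$ spanned by the $h^v$.

### Twisting functions

Let $I_+$ and $I_-$ be the open arcs of $\partial\mathbb H^2$ on the $v$-side and the $w$-side of $e$. Choose homeomorphisms $s_\pm:I_\pm\to\mathbb R$ with $s_\pm\circ\alpha=s_\pm+1$, and fix $o\in\mathbb H^2$.

For $\gamma\in\Gamma$, let $\zeta_\pm(\gamma)\in\gamma^{-1}I_\pm$ be the endpoints of the geodesic through $o$ perpendicular to $\gamma^{-1}e$. Define
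$$\tau_\pm(\gamma)=s_\pm(\gamma\,\zeta_\pm(\gamma)),\qquad \mathrm{tw}_e=\tau_+-\tau_- .$$
Let $\ell(\gamma)$ be the translation length of $\gamma^{-1}\alpha\gamma\in\pi_1S$. It is bounded below by the systole of $S$.

**Lemma 3.1.**

1. *The functions $\tau_\pm$ are coarsely Lipschitz.*
2. *For each $\rho$ there is $R$ such that $\tau_+$ stays within $2$ of $\tau_+(\gamma)$ on the $\rho$-ball about $\gamma$, provided either $\ell(\gamma)\ge R$, or $o$ lies on the $+$ side of $\gamma^{-1}e$ at distance at least $R$. The same holds with $-$ in place of $+$.*
3. *If an edge $e'\ne e$ lies on the $\pm$ side of $e$, then $\tau_\pm$ is bounded on $Z_{e'}$.*
4. *We have $\tau_+(\alpha^kh^v)=k+O(1)$. On all lifts of $h\in H^0$ we have $\mathrm{tw}_e=\pm h_e+O(1)$, with a fixed sign.*

*Proof.* Suppose $\zeta,\zeta'\in\gamma^{-1}I_\pm$ project to points of $\gamma^{-1}e$ at distance $D$. Monotonicity of $s_\pm$ gives
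$$|s_\pm(\gamma\zeta)-s_\pm(\gamma\zeta')|\le D/\ell(\gamma)+1.\tag{3.1}$$

Let $\beta\in\Gamma$ have length at most $\rho$. It is induced by a quasi-isometry of $\mathbb H^2$ whose constants and displacement of $o$ are bounded in terms of $\rho$. Take $\zeta=\zeta_\pm(\gamma)$ and $\zeta'=\beta\zeta_\pm(\gamma\beta)$. Quasi-isometries coarsely commute with projections, so $D$ is bounded in terms of $\rho$. If moreover $o$ is far out on the $\pm$ side, the ray from the foot of $o$ to $\zeta'$ passes boundedly close to $o$. Hence $D\to0$ as $d(o,\gamma^{-1}e)\to\infty$. This proves (1) and (2).

For (3), let $\gamma\in Z_{e'}$. Distinct lifts of $A$ have uniformly bounded projections to each other, and $o$ is at a fixed distance from $e'$. Apply (3.1) to $\zeta_\pm(\gamma)$ and an endpoint of $e'$, which $\gamma$ fixes.

For (4), note that $\tau_\pm(\alpha\gamma)=\tau_\pm(\gamma)+1$. By (3), $\tau_+(h^v)$ and $\tau_-(h^w)$ are bounded. This gives both formulas on $Z_e$. Changing the lift of $h$ amounts to moving $o$. Any perpendicular lies between two consecutive translates of a given one, so this changes $\mathrm{tw}_e$ by at most $1$. ∎

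### Flats in the asymptotic cone

Let $\mathcal M$ be an asymptotic cone of $\Gamma$ based at the identity, and let $F_e\subset\mathcal M$ be the limit of $Z_e$. Choose edges $e_2,\dots,e_n$ such that $t_e,t_{e_2},\dots,t_{e_n}$ are coordinates on $V$. The map $(\tau_+,\tau_-,\mathrm{tw}_{e_2},\dots,\mathrm{tw}_{e_n})$ induces a Lipschitz map $r:\mathcal M\to\mathbb R^m$. By Lemma 3.1(4), $F_e$ is a bilipschitz copy of $Z_e\otimes\mathbb R$, and $r|_{F_e}$ is a linear isomorphism.

Call a bilipschitz copy $F\subset\mathcal M$ of $\mathbb R^m$ *persistent* if it has the following property. For any compact $B\subset F$ and compact $B'\subset\operatorname{int}_FB$, every continuous $f:B\to\mathcal M$ sufficiently close to the inclusion has $B'\subset f(B)$.

**Lemma 3.2.** *$F_e$ is persistent.*

*Proof.* We first show that each point of $\mathcal M\setminus F_e$ has a neighborhood on which $\tau_+$ or $\tau_-$ is constant. Represent the point by a sequence $(\gamma_i)$, with images $g_i\in G$. "Linear" and "sublinear" refer to the scaling constants of the cone.

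Suppose $d(g_i,H^0)$ is linear. A bound on $\ell(\gamma)$ confines the image of $\gamma$ to a bounded neighborhood of $\mathrm{Stab}_G(a)\le H$, where $a$ is the curve under $e$. So $\ell\to\infty$ uniformly on balls of small linear radius about $\gamma_i$.

Suppose instead that $d(g_i,H^0)$ is sublinear. Let $\mathcal L=\{\gamma:d(o,\gamma^{-1}e)\le C\}$, with $C$ large. A path in $G$ lifts, from any starting point in $\mathcal L$, to a coarse path in $\mathcal L$ of comparable length: after each step, correct by a bounded element of $\pi_1S$. Elements of $\mathcal L$ over $H^0$ are boundedly close to $Z_e$. Since our point is not in $F_e$, it follows that $d(\gamma_i,\mathcal L)$ is linear. Hence, on balls of small linear radius about $\gamma_i$, the point $o$ stays on one side of $\gamma^{-1}e$, at distance tending to infinity.

In both cases, cut geodesics in these balls into pieces of length $\rho$ and apply Lemma 3.1(2). Since $\rho$ is arbitrary, one of $\tau_\pm$ is constant near our point.

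Now let $f$ be close to the inclusion of $B$. By degree, $r(f(B))$ contains a neighborhood of $r(B')$. The set $f(B)\setminus F_e$ is separable, so its image under $r$ lies in countably many hyperplanes. The compact set $r(f(B)\cap F_e)$ therefore contains $r(B')$. Since $r|_{F_e}$ is injective, $B'\subset f(B)$. ∎

Assume now that $\Gamma$ has a coarse median of finite rank. After a bilipschitz change of metric, $\mathcal M$ is a complete geodesic median space of finite rank [Bo4]. Every finite subset of such a space lies in an isometrically embedded finite CAT(0) cube complex whose cells are $\ell^1$ boxes [Bo3, Bo4]. In the rest of this section, *convex* means median-convex.

**Lemma 3.3.** *A persistent flat $F\subset\mathcal M$ is a countable union of compact convex sets, and it contains a convex $m$-dimensional box.*

*Proof.* Triangulate a large ball of $F$ finely, and place its vertices in a cube complex $\Upsilon$ as above. The CAT(0) metric on $\Upsilon$ is bilipschitz to the $\ell^1$ metric, with constant depending only on the rank. Extending over simplices thus gives a map into $\Upsilon$ close to the inclusion. By persistence, any given open ball $O\subset F$ lies in some such $\Upsilon$. Subdivide $\Upsilon$ into small boxes.

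Let $C$ be an open cell of largest dimension meeting $O$. Then $O\cap C$ is open in $F$. If $\dim C>m$, a small closed ball of $F$ inside $C$ is nowhere dense in $C$. Arbitrarily small translates of that ball then miss its center, contradicting persistence. So $O$ lies in the $m$-skeleton.

For each open $m$-cell $C$, the set $O\cap C$ is open in $C$, by invariance of domain. If $C$ meets the concentric ball $O'$ of half the radius, then $O\cap C=F\cap C$ is also closed in $C$, so $\overline C\subset F$. The $(m-1)$-skeleton is nowhere dense in $O$, so these closed cells cover $O'$. Thus $F$ is a countable union of isometrically embedded $m$-boxes.

Let $Q=c_1\times\dots\times c_m$ be one of them. Its convex hull is the $\ell^1$ product of the median intervals between the endpoints of the edges $c_j$. Take a very short subarc about an interior point of $c_j$, and replace it by any geodesic with the same endpoints. This perturbs $Q$ slightly within that product. By persistence, the new edge contains the old subarc, so nothing has changed. The subarc is therefore the whole interval between its endpoints, and is convex.

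Hence each $c_j$ is a countable union of convex arcs and points. Products of these are convex, which proves both statements. ∎

*Proof of (3)⇒(4).* Fix a vertex $Y$ of the dual graph, a lift $v$ of $Y$, and an edge $e$ at $v$. Let $Q\subset F_e$ be a convex $m$-box. Its box coordinates $\psi:Q\to\mathbb R^m$ are bilipschitz with respect to the linear structure of $F_e$.

Let $J\ni Y$ be a connected subgraph. Each half-edge of the dual graph has infinitely many lifts at each vertex above it. So there is a geodesic $e,f_1,\dots,f_k,e'$ in $T$ that leaves $e$ through $v$, such that the $f_j$ cover exactly the edges of $J$. Let $V_J^v\subset V^v$ be the copy of $V_J$. We claim that
$$F_e\cap F_{e'}=V_J^v .$$

If $h\in H^0\cap V_J$, then $h^v\in Z_{e'}$. This gives $\supset$. Conversely, by Lemma 3.1(3), the function $\tau_+$ of $e$ vanishes on $F_{e'}$. So the intersection lies in $V^v$. One twisting function of $f_j$ vanishes on $F_e$, and the other vanishes on $F_{e'}$. So $\mathrm{tw}_{f_j}=0$ on the intersection, and Lemma 3.1(4) gives $\subset$.

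Translating by sequences in $Z_e$, we see that every $p+V_J^v$ is the intersection of $F_e$ with a persistent flat. (Persistence does not involve the median, so translations need not preserve the median.) By Lemma 3.3, $Q\cap(p+V_J^v)$ is a countable union of compact convex subsets of $Q$. These are sub-boxes of dimension at most $\dim V_J$.

By Rademacher's theorem, $\psi$ has an invertible derivative almost everywhere. By the Lebesgue density theorem on each slice $p+V_J^v$, and Fubini's theorem, $D\psi_p(V_J^v)$ is a coordinate subspace for almost every $p$. Choose one $p$ that works for all of the finitely many $J$, including $J=\{Y\}$. The preimages under $D\psi_p$ of the standard basis vectors then include the required basis of $V^v\cong V$. ∎

## 4. The tree bundle

For a vertex $u\in T_x$, let $O_u\subset\mathbb H^2$ be the corresponding open region. Form a graph $E$ from $\bigsqcup T_x$ by adding a *horizontal* edge between $u\in T_x$ and $v\in T_y$ whenever $x,y$ are adjacent and $O_u\cap O_v\neq\emptyset$.

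Two such regions are disjoint exactly when they lie in disjoint half-planes bounded by lifts of $A_x$ and $A_y$ respectively. This is a condition on the circle at infinity, so $\Gamma$ acts on $E$. There are finitely many orbits of edges.

**Proposition 4.1.** *$E$ is hyperbolic.*

Hyperbolicity of the tree bundle is due to [DDLRS, Theorem 1.4]. We include a short proof for our model. It follows the ladder method of [MS] and, as in [DDLRS], measures flaring in the ambient metric.

We use two standard criteria.

- *Guessing geodesics* [Bo2, Proposition 3.1]. Suppose each pair of vertices of a graph lies in a chosen connected subgraph, these subgraphs form uniformly slim triangles, and they are uniformly bounded for pairs at distance at most $1$. Then the graph is uniformly hyperbolic.
- *Chains* [MS, Corollary 1.52]. Glue a finite chain of uniformly hyperbolic graphs along isometrically embedded subgraphs. Suppose that in each interior term the two gluing subgraphs are disjoint and have uniformly bounded projections to each other. Then the result is uniformly hyperbolic.

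*Proof.* A *section* $s$ chooses a vertex $s(x)\in T_x$ for every $x$, so that the regions $O_{s(x)}$ pairwise intersect. It embeds $X$ isometrically in $E$. A *generic* point $p\in\mathbb H^2$, meaning one on no lift of any $A_x$, defines a section $s_p$. Every vertex and every horizontal edge lies in such a section.

If $O_{u_i}$ meets $O_{v_i}$ for $i=1,2,3$, then the regions of the tree medians of the $u_i$ and of the $v_i$ also meet. Indeed, a half-tree containing a median contains two of the three vertices.

So the fiberwise median of three sections is a section. Also, the *ladder* $L(s,t)$, the full subgraph on $\bigcup_x[s(x),t(x)]$, is a $1$-Lipschitz retract of $E$ by fiberwise projection. Write $d_x(s,t)$ and $\hat d_x(s,t)$ for the distances from $s(x)$ to $t(x)$ in $T_x$ and in $E$.

**Step 1: flaring.** *There is $M\geq2$ such that for every $R$ there is $N(R)$ with the following property. If $\hat d_x(s,t),\hat d_z(s,t)\le R$, and $y\in[x,z]$ is at distance at least $N(R)$ from both ends, then $d_y(s,t)\le M$.*

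We first prove a fiber version, whose hypothesis is $d_{x'}(s,t),d_{z'}(s,t)\le R$ for some $x',z'$ within $R$ of $x,z$. We may fix $y$ and the next edge $\epsilon$ of $[x,z]$. Let $\Omega$ be the closure of the set of pairs joined by a geodesic through $\epsilon$. It misses the diagonal by (B1). Let $D$ be given by Lemma 2.3.

Lifts of $A_y$ are uniformly separated. So for large $M$, two segments crossing the same $M$ lifts contain subsegments $c,c'$, with $c\cup c'$ of bounded diameter, such that $c'$ projects to $c$ with diameter at least $D+1$.

Suppose the fiber version fails for this $M$ and some $R$. Take counterexamples with $d(x_i,y),d(z_i,y)\to\infty$ and $(x_i,z_i)\to(\xi,\eta)\in\Omega$. By (B1), $x_i'\to\xi$ and $z_i'\to\eta$, and eventually $x_i'\ne\xi$ and $z_i'\ne\eta$.

A segment from $O_{s_i(y)}\cap O_{s_i(x_i')}$ to $O_{t_i(y)}\cap O_{t_i(x_i')}$ crosses $A_{x_i'}$ at most $R$ times. There is a similar segment for $z'_i$, and both cross the same lifts of $A_y$. Translate their subsegments $c_i,c_i'$ by $\pi_1S$ and pass to limits. By Lemma 2.2, the limits contradict Lemma 2.3.

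Now assume the ambient hypothesis. A short path from $s(x)$ to $t(x)$ gives sections $s=s_0,\dots,s_k=t$, with $k\le2R+1$, such that consecutive ones are at distance at most $1$ in some fiber within $R$ of $x$. Choose sections $t_j$ similarly near $z$.

The projections of $t_j,t_{j+1}$ to $L(s_i,s_{i+1})$ are sections. In each fiber, the edges between them are exactly those common to $[s_i,s_{i+1}]$ and $[t_j,t_{j+1}]$. Applying the fiber version to each such pair gives $d_y(s,t)\le(2R+1)^2M$ away from the ends of $[x,z]$. A second application improves the bound to $M$.

**Step 2: narrow ladders.** For generic $p,q$, put $L(p,q)=L(s_p,s_q)$ and $g(p,q)=\min_x\hat d_x(s_p,s_q)$. Every vertex of $L(p,q)$ lies on some $s_r$ with $r\in[p,q]$ generic. By the retractions, $\hat d_x$ does not increase when $[p,q]$ is replaced by a subsegment.

Suppose $g(p,q)\le M$, with the minimum attained at $x_0$. For each vertex $u$ of the ladder, let $c_u$ be a geodesic from the fiber over $x_0$ to $u$, inside such a section $s_r$. There is a uniform $C\geq M$ such that
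$$d(c_u(k),c_{u'}(k))\le R\ \Longrightarrow\ d(c_u(j),c_{u'}(j))\le C\ \text{ for } 0\le j\le k-N'(R).$$
To see this, note that the base geodesics fellow travel until time $k-R$. Step 1 gives a time near $k$ at which the two sections are $M$-close. Applied again, it bounds their distance by $M+2N(M)$ at all earlier times.

Let $k(u,u')$ be the last time at which $c_u$ and $c_{u'}$ are $C$-close. They are uniformly close before that time, and so
$$k(u,u'')\ge\min\{k(u,u'),k(u',u'')\}-O(1).$$
Join $u$ to $u'$ by the two tails after time $k(u,u')$ and a path of length at most $C$. These paths satisfy the guessing geodesics criterion. So $L(p,q)$ is uniformly hyperbolic.

**Step 3: all ladders $L(p,q)$.** Put $r_0=p$. If $g(r_i,q)\le M$, put $r_{i+1}=q$ and stop. Otherwise choose nearby generic points $r',r_{i+1}\in[r_i,q]$ with
$$g(r_i,r')\le M<g(r_i,r_{i+1}),\qquad g(r',r_{i+1})\le1 .$$
The process stops, because each such step crosses a lift of a fixed $A_x$.

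Suppose a horizontal edge $uv$ over $xy$ jumps across a section $s$ in a ladder. By the retractions, it can be replaced by the path $u,s(y),s(x),v$. No edge jumps across a subladder with $g>2$. So, up to a factor of $3$ in the metric, $L(r_i,r_{i+1})$ is a chain of at most two narrow ladders, and $L(p,q)$ is the chain of the $L(r_i,r_{i+1})$.

The first description shows that each $L(r_i,r_{i+1})$ is uniformly hyperbolic. If $g(r_i,r_{i+1})>M$, Step 1 shows that its boundary sections are $R$-close only over a set of diameter at most $2N(R)$. They therefore have bounded projections to each other. By the chain criterion, $L(p,q)$ is uniformly hyperbolic.

**Step 4.** Choose a generic point $p_u\in O_u$ for every vertex $u$, and join $u,v$ by a geodesic in $L(p_u,p_v)$. Given $u_1,u_2,u_3$, let $s$ be the median of their sections. Join $u_i$ to a nearest point $\bar u_i\in s(X)$ by a geodesic in $L(s_{p_{u_i}},s)$.

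The chosen geodesic from $u_i$ to $u_j$ lies in a uniformly hyperbolic ladder and passes within $1$ of $s(X)$. So it is uniformly Hausdorff close to $[u_i,\bar u_i]\cup[\bar u_i,\bar u_j]\cup[\bar u_j,u_j]$. Since $s(X)\cong X$ is hyperbolic, the triangle is slim. Guessing geodesics finishes the proof. ∎

## 5. The peripheral extensions

### Models and projections

Fix $x$, and let $\Gamma_x\le\Gamma$ be the preimage of $H=H_x$. By Nielsen realization, the surface cut along $A$ has an $H$-invariant hyperbolic structure with all boundary lengths $1$. Its regluings form an affine space over $\mathbb R^A$. The finite group $H/H^0$ fixes a point in the quotient of this space by $V$. We obtain an $H$-invariant family $D_x$ of hyperbolic structures on $S$, which is an affine space over $V$.

Let $M_x\to D_x$ be the bundle of their universal covers. The group $\Gamma_x$ acts on it properly and cocompactly. Give it an invariant length metric, making all choices equivariantly in $x$.

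The space $M_x$ is a union of *blocks* $M_v=\widetilde Y_v\times D_x$, one for each vertex $v\in T_x$. Here $\widetilde Y_v$ is the universal cover of the corresponding compact subsurface. For $e=vw$, the blocks meet in a *wall* $M_e$.

The two product structures on $M_e$ differ by a shear of size $\pm t_e$. So $M_e$ is an affine space of dimension $n+1$. Its space of directions is the sum of two copies $V^v,V^w$ of $V$, which meet in $V_e=\{t_e=0\}$.

A *piece* is a component $P$ of the forest obtained from $T_x$ by deleting the edges over some $\lambda\in\Lambda(x)$. Vertices are pieces, and so are nonempty intersections of pieces. The set $M_P=\bigcup_{v\in P}M_v$ meets each fiber in a closed convex set. Let $\pi_P:M_x\to M_P$ be fiberwise nearest-point projection. It is uniformly coarsely Lipschitz, because nearby fibers are related by uniformly bilipschitz maps preserving the blocks.

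For each oriented edge $\epsilon$ of $X$ starting at $x$, choose $m_\epsilon\in D_x$ equivariantly. This is possible because edge stabilizers are finite. For $y\ne x$, fix a geodesic from $x$ to $y$, with first edge $\epsilon$. A piece $P'\subset T_y$ determines a closed convex subset of the fiber of $M_x$ over $m_\epsilon$. Call it the *shadow* of $P'$, and let $\pi_P(P')$ be its image under $\pi_P$.

**Lemma 5.1.** *The sets $\pi_P(P')$ have uniformly bounded diameter. If $u,u'$ are adjacent vertices of $E\setminus T_x$, then $\pi_P(u)$ and $\pi_P(u')$ are uniformly close. Pieces are uniformly quasiconvex in $E$.*

*Proof.* There are finitely many orbits of $\epsilon$. By (B1), the pairs $(x,y)$ with a given first edge have closure disjoint from the diagonal. Lemma 2.3, in the metric $m_\epsilon$, gives the first claim.

The closed regions of $u$ and $u'$ meet in every metric. By (B2), their shadows lie over uniformly close points of $D_x$. So the shadows come uniformly close to each other, which gives the second claim.

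For the third, retract $E$ to $P$. On $T_x$ use the nearest-point map. Send any other vertex $u$ to a vertex of $P$ whose block meets $\pi_P(u)$. If such a $u$ is adjacent to $v\in T_x$, its shadow meets $M_v$. With the first two claims, this shows that the retraction is coarsely Lipschitz. Now apply Proposition 4.1. ∎

### Frames and axes

From now on, assume that all peripherals are distributive.

**Lemma 5.2.** *There is an $H$-equivariant assignment, to each vertex $Y$ of the dual graph, of a set $\mathcal B_Y$ of $n$ lines spanning $V$, with the following property. For each edge $a$ with ends $Y,Y'$, the hyperplane $V_a$ is spanned by lines in $\mathcal B_Y\cap\mathcal B_{Y'}$.*

*Proof.* For a connected subgraph $J$, let $C_J$ be the orthogonal complement of $\sum_{J'\supsetneq J}V_{J'}$ in $V_J\subset\mathbb R^A$. Adding an edge lowers $\dim V_J$ by at most one, and the whole graph gives $0$. So $\dim C_J\le1$. By downward induction, $V_J=\sum_{J'\supseteq J}C_{J'}$.

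Fix $Y$ and a basis as in the definition. For a basis vector $b$, let $J(b)$ be the largest connected $J\ni Y$ with $b\in V_J$. For $J\ni Y$, the dimension of $C_J$ is the number of $b$ with $J(b)=J$. So exactly $n$ of these $C_J$ are nonzero, and they span $V$. Let them form $\mathcal B_Y$. The hyperplane $V_a$ is spanned by the $C_J$ with $a\subset J$, and each such $J$ contains both ends of $a$. ∎

Write $\mathcal B_v=\mathcal B_Y$ when $v$ covers $Y$. An *axis* over $x$ is a pair $U=(\ell_U,T_U)$ such that:

- $\ell_U\subset V$ is a line, and $T_U$ is a piece for the support of $\ell_U$;
- $\ell_U\in\mathcal B_v$ for one, and hence every, vertex $v\in T_U$.

Write $M_U=M_{T_U}$. Let $\sigma_v$ be the set of the $n$ axes with $v\in T_U$. For $e=vw$, the sets $\sigma_v$ and $\sigma_w$ share $n-1$ axes, so $\sigma_e=\sigma_v\cup\sigma_w$ has $n+1$ elements.

Choose a unit vector in each $\ell_U$. For $v\in T_U$, let $f_v^U\in V^*$ be $1$ on that vector and $0$ on the other lines of $\mathcal B_v$. For $v\notin T_U$, put $f_v^U=0$.

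By Lemma 5.2, $f_v^U$ and $f_w^U$ agree on $V_e$. So they define a linear form $f_e^U$ on the directions $V^v+V^w$ of $M_e$. The unit vectors of the axes in $\sigma_e$, placed in $V^v$ or $V^w$, form a basis of this space. The forms $f_e^U$, $U\in\sigma_e$, are the dual basis.

**Lemma 5.3.** *There is a $\Gamma$-equivariant family of graphs $L_U$, with vertex sets $M_U$, and there are uniform quasi-isometries $\phi_U:L_U\to\mathbb R$, with the following properties. The function $\phi_U$ is coarsely Lipschitz on $M_U$. Up to uniform error, it is affine with linear part $f_e^U$ on each wall $M_e\subset M_U$, and affine with linear part $f_v^U$ on each slice $\{y\}\times D_x$ of a block $M_v\subset M_U$.*

*Proof.* We integrate a non-closed form, as in [BG]. For $v\in T_U$, choose a smooth $1$-form $\eta_v$ on $\widetilde Y_v$ such that $\eta_v+f_v^U$ restricts to $f_e^U$ on each wall of $M_v$. This only prescribes a constant form on each boundary line.

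The stabilizer of $v$ acts on $\widetilde Y_v$ through a discrete cocompact group. By partitions of unity and averaging, the choices can be made equivariant up to the sign of the unit vector. Then $\eta_v$ and $d\eta_v$ are uniformly bounded. The forms $\eta_v+f_v^U$ define a piecewise smooth form $\omega$ on $M_U$.

Given $p\in M_v$ and $q\in M_{v'}$, consider the blocks along $[v,v']$. In each $\widetilde Y_u$, take the shortest segment from the entry line to the exit line. In the first and last blocks, use the coordinates of $p$ and $q$ in place of the missing lines. The products of these segments with $D_x$, together with the walls crossed, form a simply connected set on which $\omega$ is closed. Let $c(p,q)$ be the integral of $\omega$ from $p$ to $q$ in this set.

For three points, the integrals cancel outside the block of the median vertex. What remains is the integral of $\eta_u$ around a geodesic polygon with at most six sides. By Stokes' theorem,
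$$|c(p,q)+c(q,r)+c(r,p)|\le C$$
for a uniform $C$. In particular, the choice of block for a point on a wall affects $c$ only boundedly.

Join $p$ and $q$ in $L_U$ if $|c(p,q)|\le C_0$ for some choice of blocks, where $C_0\gg C$. Put $\phi_U=c(p_0,\cdot)$ for a base point $p_0$. The affine estimates and the coarse Lipschitz property follow from the construction. The function $\phi_U$ is coarsely onto, already on one wall, so it is a quasi-isometry on $L_U$. ∎

We record three consequences, all with uniform constants.

- **(Q1)** The map $M_e\to\prod_{U\in\sigma_e}L_U$ is a quasi-isometry.
- **(Q2)** If $\sigma_e=\sigma_v\cup\{U\}$, then on $M_e$ the $L_U$-coordinate and the $\widetilde Y_v$-coordinate coarsely determine each other. This holds because $\ker f_e^U=V^v$.
- **(Q3)** A point of $M_v$ is coarsely determined by its coordinates in $\widetilde Y_v$ and in the $L_U$, $U\in\sigma_v$.

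## 6. The hierarchical structure: (4)⇒(1)

We recall the criterion of [BHMS, Definition 1.8, Theorem 1.18]. Let $\mathcal X$ be a flag complex, and let $W$ be a graph whose vertices are the maximal simplices of $\mathcal X$. Form $\mathcal X^+$ from the $1$-skeleton of $\mathcal X$ by joining any two vertices that lie in $W$-adjacent simplices.

For a non-maximal, possibly empty, simplex $\Delta$, let $\mathcal C(\Delta)$ be the full subgraph of $\mathcal X^+$ on $\mathrm{Lk}\,\Delta$. Let $Y_\Delta$ be $\mathcal X^+$ minus the vertices of all simplices having the same link as $\Delta$. The conditions are as follows, for some $\delta$.

- **(C1)** Strict chains of links have bounded length.
- **(C2)** Each $\mathcal C(\Delta)$ is $\delta$-hyperbolic and $(\delta,\delta)$-quasi-isometrically embedded in $Y_\Delta$.
- **(C3)** Suppose some $\Sigma$ has $\mathrm{Lk}\,\Sigma\subset\mathrm{Lk}\,\Delta\cap\mathrm{Lk}\,\Delta'$ and $\operatorname{diam}\mathcal C(\Sigma)\ge\delta$. Then there is a simplex $\Pi\supseteq\Delta'$ with $\mathrm{Lk}\,\Sigma\subset\mathrm{Lk}\,\Pi\subset\mathrm{Lk}\,\Delta$ for all such $\Sigma$.
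- **(C4)** If distinct non-adjacent vertices of $\mathrm{Lk}\,\Delta$ lie in $W$-adjacent simplices, then they lie in $W$-adjacent simplices containing $\Delta$.

Suppose these hold, and a group acts on $\mathcal X$ with finitely many orbits of links, inducing a metrically proper cobounded action on $W$. Then the group is an HHG.

### The complex

Let $K$ be the flag complex on all axes, in which $U$ and $U'$ are adjacent when they lie over the same $x$ and $d_{T_x}(T_U,T_{U'})\le1$. Its $1$-skeleton is the intersection graph of the closed $\frac12$-neighborhoods of the subtrees $T_U$. Hence it is chordal. In particular, the common neighbors of two non-adjacent vertices span a simplex. By the Helly property for trees, the maximal simplices of $K$ are the $\sigma_e$.

To form $\mathcal X$, replace each axis $U$ by the cone $\widehat U$ with apex $U$ over the vertex set of $L_U$. Take the join of the cones of adjacent axes. A maximal simplex of $\mathcal X$ is then a tuple
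$$w=(e;(p_U)_{U\in\sigma_e}),\qquad p_U\in L_U .$$
By (Q1), there is a coarsely unique point $z(w)\in M_e$ whose coordinates are close to the $p_U$.

Fix $R_0$ large compared with the maximal distance from a point of a block to its walls. The graph $W$ has three types of edges.

1. Change one coordinate $p_U$ along an edge of $L_U$.
2. Let $e\neq e'$ share a vertex $v$, with $\sigma_e=\sigma_v\cup\{U\}$ and $\sigma_{e'}=\sigma_v\cup\{U'\}$. Join tuples over $e$ and $e'$ if they agree on $\sigma_v$ and satisfy $p_U\in M_e$, $p_{U'}\in M_{e'}$ and $d(p_U,p_{U'})\le R_0$.
3. For each $G$-orbit of edges $xy$ of $X$, add one $\Gamma$-orbit of edges joining a tuple over $x$ to a tuple over $y$.

**The action on $W$.** Let $W_x$ be the part of $W$ over $x$. The map $z:W_x\to M_x$ is coarsely Lipschitz, by (Q1) for edges of type 1 and by (Q2) and (Q3) for type 2.

A coarse inverse sends $p\in M_e$ to $(e;p,\dots,p)$. Suppose two wall points of one block are within $R_0$. Then their tuples differ by at most one edge of type 2 and boundedly many of type 1. So this inverse is coarsely Lipschitz too, and $\Gamma_x$ acts metrically properly and coboundedly on $W_x$.

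It follows that $W$ is connected and $\Gamma$ acts coboundedly. Choose base tuples $w_x$ for representatives $x$ of the vertex orbits. Assign to each tuple an element $\gamma$ such that the tuple is close to some $\gamma w_x$ within $W_{\gamma x}$. This map $W\to\Gamma$ is coarsely equivariant. It is coarsely Lipschitz, by properness on each $W_x$ and because there are finitely many orbits of edges of type 3. So the action on $W$ is metrically proper.

### Links

Let $\Delta$ project onto the simplex $\sigma$ of $K$, and let $\mathcal X_\sigma$ be the preimage of $\mathrm{Lk}_K\sigma$. Then $\mathrm{Lk}\,\Delta$ is the join of $\mathcal X_\sigma$ with one factor for each $U\in\sigma$. That factor is the vertex set of $L_U$, the apex, or empty, according as $\Delta\cap\widehat U$ is the apex, a point of $L_U$, or an edge. In particular, there are finitely many orbits of links.

For $\sigma\ne\emptyset$, put $T_\sigma=\bigcap_{U\in\sigma}T_U$. If $T_\sigma$ is empty, then $\sigma$ lies in a unique $\sigma_e$, so $\mathrm{Lk}_K\sigma$ is a simplex. Hence $\mathcal C(\Delta)$ has diameter at most $2$ except in three cases:

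- (i) $\Delta=\emptyset$;
- (ii) $\mathcal C(\Delta)=L_U$;
- (iii) $\mathrm{Lk}\,\Delta=\mathcal X_\sigma$, with $\sigma$ and $T_\sigma$ nonempty.

**Conditions (C1) and (C3).** Take $\delta\geq3$, and let $\Delta,\Delta'$ project to $\sigma,\sigma'$.

If $\sigma\cup\sigma'$ is a simplex, compare the links cone by cone. This gives $\mathrm{Lk}\,\Delta\cap\mathrm{Lk}\,\Delta'=\mathrm{Lk}\,\Pi$ for some $\Pi\supseteq\Delta'$, so (C3) holds.

Otherwise, the intersection lies over the common neighbors of two non-adjacent axes, hence over a simplex. Every $\Sigma$ in (C3) is then of type (ii). Let $\nu$ be the set of $U$ for which $L_U$ lies in both links. Extend $\sigma'\cup\nu$ to some $\sigma_e$. Extend $\Delta'$ to a simplex $\Pi$ consisting of the apex over each axis of $\nu$ and an edge over every other axis of $\sigma_e$. The link of $\Pi$ is the join of the $L_U$, $U\in\nu$. This proves (C3).

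Now consider a strictly descending chain of links. While the first alternative holds, we can represent the links by strictly increasing simplices, whose dimension is bounded. Once a link lies over a simplex of $K$, it contains at most $4^{n+1}$ links. This proves (C1).

**Condition (C4).** If the $W$-edge has type 3, the two vertices lie in different components of $\mathcal X$, so $\Delta=\emptyset$.

If it has type 1, they are adjacent points $p,p'$ of some $L_U$. Extend $\Delta\cup\{p\}$ to a maximal simplex, and replace $p$ by $p'$ to get the second simplex.

If it has type 2, they lie over the axes $U,U'$ in the definition of that edge. The common neighbors of $U$ and $U'$ are exactly $\sigma_v$, so $\Delta$ lies over $\sigma_v$. Change the shared coordinates of the two tuples so that both contain $\Delta$. They remain adjacent.

### Condition (C2)

**Hyperbolicity.** Collapsing the cones $\widehat U$ is a uniform quasi-isometry in cases (i) and (iii).

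In case (i), $\mathcal X^+$ is quasi-isometric to $E$ with the subtrees $T_U$ coned off. Indeed, axes adjacent in $\mathcal X^+$ have subtrees at bounded distance in $E$. Conversely, $v\mapsto\sigma_v$ is coarsely Lipschitz, since $E$ has finitely many orbits of edges. Coning off uniformly quasiconvex subgraphs preserves hyperbolicity [KR], so Proposition 4.1 and Lemma 5.1 apply.

In case (ii), $L_U$ is a uniform quasi-line.

In case (iii), suppose first that $|\sigma|<n$. Then $\mathrm{Lk}_K\sigma$ is the union of the simplices $\sigma_e\setminus\sigma$ for $e$ meeting $T_\sigma$, and consecutive ones overlap. So it is connected and chordal, hence uniformly hyperbolic. The added edges join vertices with a common neighbor in some $\sigma_v\setminus\sigma$, so they change distances by at most a factor of $2$.

If $|\sigma|=n$, then $\sigma=\sigma_v$, and the axes of the link correspond to the boundary lines of $\widetilde Y_v$. The edges of type 2 make them a connected graph with finitely many $\pi_1Y_v$-orbits of edges. This graph is quasi-isometric to the free group $\pi_1Y_v$ coned off along its boundary subgroups, and so it is hyperbolic.

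**Quasi-isometric embedding.** Only cases (ii) and (iii) need proof. Let $\Delta$ lie over $x$. In each case we will choose a piece $P\subset T_x$ and a coarsely Lipschitz map $\rho:M_P\to\mathcal C(\Delta)$. Extend $\rho$ to $M_x$ by precomposing with $\pi_P$.

Define $\Phi:Y_\Delta\to\mathcal C(\Delta)$ to be the identity on $\mathcal C(\Delta)$. For any other vertex $q$, lying over an axis $U'$, put
$$\Phi(q)=\begin{cases}\rho(M_{U'})&\text{if $U'$ lies over }x,\\ \rho(\pi_P(T_{U'}))&\text{otherwise.}\end{cases}$$
We will verify the following.

**(∗)** If $w\in W_x$ and $q\in w\cap Y_\Delta$, then $\Phi(q)$ lies in a uniform neighborhood of $\rho(z(w))$.

Given (∗) and Lemma 5.1, the values of $\Phi$ are uniformly bounded sets. We check that $\Phi$ is coarsely Lipschitz on each edge of $Y_\Delta$.

- If both ends lie over $x$, they lie in equal or adjacent tuples, and (∗) applies.
- If neither does, their subtrees are joined by a path of bounded length in $E\setminus T_x$, and Lemma 5.1 applies.
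- Otherwise, the edge comes from an edge $ww'$ of type 3 with $w\in W_x$. There are finitely many $\Gamma_x$-orbits of these. So $z(w)$ is uniformly close to the shadow of $T_{U'}$ for each axis $U'$ of $w'$. Now (∗) and Lemma 5.1 apply.

Thus $\Phi$ is a uniform coarse retraction, which gives the required embedding. It remains to choose $P$ and $\rho$ and to verify (∗).

*Case (ii).* Let $P=T_U$, and let $\rho:M_U\to L_U$ be the identity. The apex $U$, and all vertices over neighbors of $U$, lie in simplices with link $L_U$. So they are absent from $Y_\Delta$.

If $q\in L_U$, then (∗) holds by the definition of $z$. Otherwise $q$ lies over some $U'$ with $d(T_U,T_{U'})\ge2$. Let $e,e'$ be the first two edges of the path from $T_U$ to $T_{U'}$, and let $v$ be their common vertex.

Then $\pi_P(M_{U'})\subset M_e$. Its $\widetilde Y_v$-coordinates lie in the projection of one boundary line of $\widetilde Y_v$ to another, which is uniformly bounded. By (Q2), $\rho(M_{U'})$ is uniformly bounded. Since $z(w)\in M_{U'}$, (∗) follows.

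*Case (iii).* Let $P=T_\sigma$. All vertices over $\sigma$ are absent from $Y_\Delta$. For $p\in M_v$ with $v\in P$, choose a nearest wall $M_e$ of that block, and let $\rho(p)$ be an axis in $\sigma_e\setminus\sigma$. The edges of type 2 make $\rho$ coarsely Lipschitz.

Let $U'\notin\sigma$ be an axis over $x$. If $T_{U'}$ meets $P$, then $\pi_P(M_{U'})$ lies in the blocks of $T_{U'}\cap P$. Every axis in $\rho(M_{U'})$ is then equal or adjacent to $U'$.

If $T_{U'}$ misses $P$, then $\pi_P(M_{U'})$ lies in a single wall $M_e$, so $\rho(M_{U'})\subset\sigma_e\setminus\sigma$. If in addition $U'\in\mathrm{Lk}_K\sigma$, then $U'\in\sigma_e$. In every case (∗) follows.

This proves (C2). Hence $\Gamma$ is an HHG, and Theorem A is proved. ∎

## References

- [BG] J. Barge, É. Ghys, *Surfaces et cohomologie bornée*, Invent. Math. 92 (1988).
- [BHMS] J. Behrstock, M. Hagen, A. Martin, A. Sisto, *A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups*, J. Topol. 17 (2024).
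- [BHS] J. Behrstock, M. Hagen, A. Sisto, *Hierarchically hyperbolic spaces II*, Pacific J. Math. 299 (2019).
- [Bon] E. Bongiovanni, *Extensions of finitely generated Veech groups*, arXiv:2406.11090.
- [Bo1] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
- [Bo2] B. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014).
- [Bo3] B. Bowditch, *Some properties of median metric spaces*, Groups Geom. Dyn. 10 (2016).
- [Bo4] B. Bowditch, *Large-scale rigidity properties of the mapping class groups*, Pacific J. Math. 293 (2018).
- [DDLRS] S. Dowdall, M. Durham, C. Leininger, J. Russell, A. Sisto, *Hierarchically hyperbolic surface-by-surface groups*, arXiv:2609.40240.
- [DDLS1] S. Dowdall, M. Durham, C. Leininger, A. Sisto, *Extensions of Veech groups I: A hyperbolic action*, J. Topol. 16 (2023).
- [DDLS2] S. Dowdall, M. Durham, C. Leininger, A. Sisto, *Extensions of Veech groups II: Hierarchical hyperbolicity and quasi-isometric rigidity*, Comment. Math. Helv. 99 (2024).
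- [FM] B. Farb, L. Mosher, *Convex cocompact subgroups of mapping class groups*, Geom. Topol. 6 (2002).
- [Ha1] U. Hamenstädt, *Word hyperbolic extensions of surface groups*, preprint (2005).
- [Ha2] U. Hamenstädt, *Train tracks and the Gromov boundary of the complex of curves*, in *Spaces of Kleinian Groups* (2006).
- [HRSS] M. Hagen, J. Russell, A. Sisto, D. Spriano, *Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms*, Ann. Inst. Fourier 75 (2025).
- [Kl] E. Klarreich, *The boundary at infinity of the curve complex and the relative Teichmüller space*, Groups Geom. Dyn. 16 (2022).
- [KR] I. Kapovich, K. Rafi, *On hyperbolicity of free splitting and free factor complexes*, Groups Geom. Dyn. 8 (2014).
- [Loa] C. Loa, *Free products of abelian groups in mapping class groups*, arXiv:2103.05144.
- [MM] H. Masur, Y. Minsky, *Geometry of the complex of curves II*, Geom. Funct. Anal. 10 (2000).
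- [MP] Z. Munro, H. Petyt, *Coarse obstructions to cocompact cubulation*, preprint (2024).
- [MS] M. Mj, P. Sardar, *A combination theorem for metric bundles*, Geom. Funct. Anal. 22 (2012).
- [Ta] R. Tang, *Affine diffeomorphism groups are undistorted*, J. Lond. Math. Soc. 104 (2021).
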